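\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A short proof of the fractional Moser-Trudinger inequality\\ in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Iula, Maalaoui and Martinazzi. For $p\in(1,\infty)$, a bounded interval $I$ and an explicit $\alpha_p>0$, it states that
$$\int_I e^{\alpha_p|u|^{\frac p{p-1}}}dx\le C|I|\quad\text{if } u\in\tilde H^{\frac1p,p}(I),\quad \|(-\Delta)^{\frac1{2p}}u\|_{L^p(I)}\le1,$$
and that no such bound survives if the integrand is multiplied by $h(|u|)$, where $h(t)\to\infty$ as $t\to\infty$.

The proof uses no Green function and solves no boundary value problem. A convexity inequality bounds $|u|$ by a Riesz potential. Adams' estimate for this potential is not assumed: we derive it from the fact that a vector in $L^2$ cannot be close to two vectors which are far apart. Sharpness follows by superposing dilates of a single bump function.
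\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open and of finite measure. The space $W^{1,n}_0(\Omega)$ lies at the endpoint of the Sobolev embedding theorem. It contains unbounded functions, but its elements are exponentially integrable, by the work of Yudovich \cite{yud}, Pohozaev \cite{poh} and Trudinger \cite{tru}. Moser \cite{mos} found the best exponent: if $\omega_{n-1}$ is the area of the unit sphere, then
$$\int_\Omega \exp\Big(n\omega_{n-1}^{\frac1{n-1}}|u|^{\frac n{n-1}}\Big)dx\le C|\Omega|\quad\text{for } u\in W^{1,n}_0(\Omega),\quad \|\nabla u\|_{L^n(\Omega)}\le1.$$
Adams \cite{ada} extended this to derivatives of higher order by means of a sharp estimate for Riesz potentials. This note concerns the analogous result for derivatives of fractional order on an interval.

\medskip

We first fix the notation. All functions are real-valued, $I$ is a bounded open interval, and
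$$p\in(1,\infty),\qquad q:=\frac p{p-1},\qquad D:=(-\Delta)^{\frac1{2p}}.$$
On Schwartz functions $\varphi$, the operator $D$ is the Fourier multiplier with symbol $|\xi|^{1/p}$. For $u\in L^1(\R)$ the distribution $Du$ is given by $\langle Du,\varphi\rangle:=\int_\R u\,D\varphi\,dx$. We set
$$\tilde H^{\frac1p,p}(I):=\{u\in L^p(\R): u=0\text{ in }\R\setminus I,\ Du\in L^p(\R)\},$$
and
$$\gamma:=2\cos\Big(\frac\pi{2p}\Big)\Gamma\Big(\frac1p\Big),\qquad \alpha_p:=\frac{\gamma^q}{2}.$$

\subsection{A fractional Moser-Trudinger type inequality}

We shall prove the following result, which is Theorem 1.1 of Iula, Maalaoui and Martinazzi \cite{IMM}.

\begin{trm}\label{main}
For every $\alpha\le\alpha_p$ there is a finite constant $C_{p,\alpha}$ such that, for every $I$,
\begin{equation}\label{MT}
\sup_{u\in\tilde H^{\frac1p,p}(I),\ \|Du\|_{L^p(I)}\le1}\ \int_I\big(e^{\alpha|u|^q}-1\big)dx=C_{p,\alpha}|I|.
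\end{equation}
For $\alpha>\alpha_p$ the supremum is infinite. More precisely, if $h:[0,\infty)\to[0,\infty)$ is measurable and $h(t)\to\infty$ as $t\to\infty$, then
\begin{equation}\label{sharp}
\sup_{u\in\tilde H^{\frac1p,p}(I),\ \|Du\|_{L^p(I)}\le1}\ \int_I h(|u|)\big(e^{\alpha_p|u|^q}-1\big)dx=\infty.
\end{equation}
\end{trm}

\begin{rmk}
The proof gives $C_{p,\alpha}\le24\max\{1,p-1\}\,e^{2p^q}$. It also gives \eqref{sharp} for non-negative $u\in C_c^\infty(I)$ under the stronger constraint $\|u\|_{L^p(\R)}^p+\|Du\|_{L^p(\R)}^p\le1$, a refinement due to Hyder \cite{hyd}.
\end{rmk}

The constraint in \eqref{MT} controls $Du$ only on $I$, while $Du$ does not vanish outside $I$. In \cite{IMM} this is overcome with the Green function of $D$ on $I$. Constructing and estimating it takes an existence theorem for the Dirichlet problem, two maximum principles and a boundary estimate, after which Adams' theorem is quoted. The test functions for \eqref{sharp} are solutions of a Dirichlet problem, and one has to exclude that their fractional Laplacians concentrate on $\partial I$.

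Martinazzi \cite{mar} extended \eqref{MT} to all dimensions, again with Green functions and Adams' theorem. Hyder \cite{hyd} extended \eqref{sharp} to all dimensions, by estimating the fractional Laplacian of a smoothed truncated logarithm in three separate regions. Recently Le and Wei \cite{LW} proved the sharp inequality for the Gagliardo seminorm. For $p=2$ their result contains \eqref{MT} under the more restrictive constraint $\|Du\|_{L^2(\R)}\le1$.

The proof below replaces the Green function by Lemma \ref{point}, which takes a few lines. For a reader willing to quote Adams' theorem, as \cite{IMM} and \cite{mar} do, this lemma is the whole proof of \eqref{MT}. Since that theorem contains the difficulty of the endpoint $\alpha=\alpha_p$, we prove the case we need, with a Hilbert space argument in place of the Adams-Garsia lemma \cite[Lemma 1]{ada}. We do not treat the higher-order operators of \cite{mar,hyd}, or the other results of \cite{IMM}.

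\medskip

Section \ref{sec2} contains the proof of Theorem \ref{main} and credits the ideas it borrows. The only two facts about $D$ that it needs, apart from the behaviour of $D$ under translations, dilations and convolutions, are classical and are proved in the appendix.

\section{Theorem \ref{main}}\label{sec2}

\subsection{Idea of the proof}

Set $K(x):=|2x|^{-1/q}$. By Lemma \ref{facts}, every $\varphi\in C_c^\infty(\R)$ satisfies
\begin{align}
D\varphi(x)&=c_p\int_\R\frac{\varphi(x)-\varphi(y)}{|x-y|^{1+1/p}}\,dy,\qquad c_p>0,\label{sing}\\
K*D\varphi&=\alpha_p^{1/q}\varphi.\label{inv}
\end{align}
We apply \eqref{inv} to a smoothing of $|u|$, rather than to $u$. By \eqref{sing}, $D|u|$ is non-positive outside $I$, so that this part can be discarded, and it is at most $|Du|$ inside $I$. This is Kato's inequality, in the form given for fractional Laplacians by C\'ordoba and C\'ordoba \cite{CC}; see also \cite{CS}.

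To estimate the resulting potential we start, like Adams, from O'Neil's inequality \cite{one}, whose proof is short in this case. It leads to an integral $\int e^{w(t)^q-t}dt$, and H\"older's inequality gives $w(t)^q\le t$. Near equality forces a fixed vector $G\in L^2$ to be close to an explicit unit vector $v_t$. The vectors $v_t$ are separated, so one only has to compare each of them with the one closest to $G$. Comparing all scales with the most efficient one is an idea of Moser \cite{mos}. Passing to $L^2$ through the powers $p/2$ and $q/2$ is the device behind Aldaz's stability version of H\"older's inequality \cite{ald}. Stability in H\"older's inequality is also used by Li and Sun \cite{LS}, who combine it with duality and monotone transport to prove Moser's one-dimensional lemma. Earlier proofs of that lemma are in \cite{jod,mars}.

For \eqref{sharp} we use a superposition of dilates of a bump function, which is a standard way of producing a smooth truncated logarithm. In the variable $-\log|x|$ its fractional Laplacian is the convolution of a fixed kernel with the indicator function of an interval. The integral of the kernel is given by \eqref{inv}, so the sharp constant needs no further computation. A related estimate in the logarithmic variable, for the Gagliardo seminorm, appears in \cite[Section 2]{LW}.

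\subsection{Proof of Theorem \ref{main}}

Since $K$ is even and decreasing in $|x|$, for every measurable set $A$ and every $x\in\R$ we have
\begin{equation}\label{KA}
\int_AK(x-y)\,dy\le\int_{-|A|/2}^{|A|/2}K(y)\,dy=p|A|^{1/p}.
\end{equation}

\begin{lemma}\label{point}
Let $u\in\tilde H^{\frac1p,p}(I)$ and $g:=\chi_I|Du|$. Then $\alpha_p^{1/q}|u|\le K*g$ a.e. in $I$.
\end{lemma}

\begin{proof}
Suppose first that $u\in C_c^\infty(I)$. The function $\beta(z):=\sqrt{z^2+\ve^2}-\ve$ is smooth and convex, with $\beta(0)=\beta'(0)=0$ and $|\beta'|\le1$. In particular $\beta(u)\in C_c^\infty(I)$ and
$$\beta(u(x))-\beta(u(y))\le\beta'(u(x))\,(u(x)-u(y)).$$
By \eqref{sing} it follows that $D(\beta(u))\le\beta'(u)Du\le g$ on all of $\R$. Now \eqref{inv} gives $\alpha_p^{1/q}\beta(u)\le K*g$, and we let $\ve\to0$.

In general let $\rho_\delta$ be a standard mollifier with compact support in $(-\delta,\delta)$, and set $I_\delta:=I+(-\delta,\delta)$. Then $u_\delta:=\rho_\delta*u\in C_c^\infty(I_\delta)$ and $Du_\delta=\rho_\delta*Du$. The first case, on the interval $I_\delta$, yields
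$$\alpha_p^{1/q}|u_\delta|\le K*g_\delta,\qquad g_\delta:=\chi_{I_\delta}|\rho_\delta*Du|.$$
As $\delta\to0$ we have $u_\delta\to u$ in $L^1(\R)$, and $g_\delta\to g$ in $L^1(\R)$ because $Du\in L^p(\R)$. By \eqref{KA}, $K*g_\delta\to K*g$ in $L^1(I)$, so the inequality passes to the limit.
\end{proof}

The next statement is the one-dimensional case of \cite[Theorem 2]{ada}, with an explicit constant.

\begin{prop}\label{pot}
Let $|I|=1$, and let $g\ge0$ vanish outside $I$ and satisfy $\|g\|_{L^p(I)}\le1$. Then
$$\int_Ie^{(K*g)^q}dx\le24\max\{1,p-1\}\,e^{2p^q}.$$
\end{prop}

\begin{proof}
Let $U:=(K*g)|_I$, and let $U^*$ and $g^*$ be the non-increasing rearrangements of $U$ and $g$ on $(0,1)$. Set $\kappa:=p^q$. For $t\ge\kappa$ define
$$m_t:=e^{\kappa-t},\qquad b_t(r):=\begin{cases}p\,m_t^{-1/q}&\text{if }0<r\le m_t,\\ r^{-1/q}&\text{if }m_t<r<1.\end{cases}$$
Directly from the definition, for $r,a\in(0,1]$,
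\begin{equation}\label{b}
b_t(r)\le p\,r^{-1/q},\qquad\int_0^1b_t^q\,dr=t,\qquad\int_0^ab_t\,dr=\min\big\{p\,a\,m_t^{-1/q},\ p\,a^{1/p}\big\}.
\end{equation}

\medskip

\noindent\emph{Step 1. Rearrangement.} For $t>\kappa$ choose $E\subset I$ with $|E|=m_t$ and $U\ge U^*(m_t)$ on $E$. Given $A\subset I$, apply \eqref{KA} once in the variable $x$ and once in the variable $y$. With \eqref{b} this gives
$$\frac1{m_t}\int_E\int_AK(x-y)\,dy\,dx\le\int_0^{|A|}b_t\,dr.$$
Taking $A=\{g>\lambda\}$ and integrating over $\lambda>0$, we obtain
$$U^*(m_t)\le\frac1{m_t}\int_EU\,dx\le\int_0^1g^*b_t\,dr=:w(t).$$
Therefore
\begin{equation}\label{red}
\int_Ie^{U^q}dx=\int_0^1e^{U^*(m)^q}dm\le e^\kappa\int_\kappa^\infty e^{w(t)^q-t}dt.
\end{equation}

\medskip

\noindent\emph{Step 2. Passing to $L^2$.} Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(0,1)$, and set
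$$G:=(g^*)^{p/2},\qquad v_t:=t^{-1/2}\,b_t^{q/2}.$$
Then $\|G\|\le1$, $\|v_t\|=1$ and $w(t)=t^{1/q}\int_0^1G^{2/p}v_t^{2/q}dr$. The last integrand equals
$$(Gv_t)^{2/p}(v_t^2)^{1-2/p}\quad\text{if }p\ge2,\qquad(Gv_t)^{2/q}(G^2)^{1-2/q}\quad\text{if }p\le2.$$
In both cases H\"older's inequality gives $w(t)^q\le t\langle G,v_t\rangle^{2\theta}$, where $\theta:=\min\{1,\frac1{p-1}\}$. Since $1-z^\theta\ge\theta(1-z)$ for $z\ge0$,
\begin{equation}\label{def}
t-w(t)^q\ge\theta\,t\,\big(1-\langle G,v_t\rangle^2\big).
\end{equation}

\medskip

\noindent\emph{Step 3. The vectors $v_t$ are separated.} Let $\kappa\le t\le T$. The product $(b_tb_T)^{q/2}$ equals $1/r$ on $(m_t,1)$, and by \eqref{b} it is at most $\kappa(m_tr)^{-1/2}$ on $(0,m_t)$. Its integral is thus at most $(t-\kappa)+2\kappa$, so that
$$\langle v_t,v_T\rangle^2\le\frac{(t+\kappa)^2}{tT}\le\frac{t+3\kappa}T.$$
By symmetry, for all $t,T\ge\kappa$,
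\begin{equation}\label{sep}
1-\langle v_t,v_T\rangle^2\ge\frac{|t-T|-3\kappa}{\max\{t,T\}}.
\end{equation}

\medskip

\noindent\emph{Step 4. Conclusion.} Fix $N>\kappa$. The function $t\mapsto\langle G,v_t\rangle$ is non-negative, and it is continuous by dominated convergence. Let $T$ be a point where it attains its maximum on $[\kappa,N]$. For $t\in[\kappa,N]$,
$$4\langle G,v_t\rangle^2\le\langle G,v_t+v_T\rangle^2\le\|v_t+v_T\|^2=2+2\langle v_t,v_T\rangle\le3+\langle v_t,v_T\rangle^2.$$
We combine this with \eqref{def} and \eqref{sep}. Since $t\le\max\{t,T\}\le2\max\{t,|t-T|\}$, we find
$$t-w(t)^q\ge\frac\theta4\cdot\frac{t\,(|t-T|-3\kappa)}{\max\{t,T\}}\ge\frac\theta8\min\{t,|t-T|\}-\kappa.$$
Hence
$$\int_\kappa^Ne^{w(t)^q-t}dt\le e^\kappa\int_0^\infty\Big(e^{-\theta t/8}+e^{-\theta|t-T|/8}\Big)dt\le\frac{24\,e^\kappa}\theta.$$
Letting $N\to\infty$ and using \eqref{red} completes the proof.
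\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The substitution $u\mapsto u(x_0+|I|\,\cdot)$, with $x_0$ the left endpoint of $I$, maps $\tilde H^{\frac1p,p}(I)$ onto $\tilde H^{\frac1p,p}((0,1))$. It preserves the constraint in \eqref{MT} and divides the integral by $|I|$. So the supremum in \eqref{MT} is $|I|$ times the supremum for $(0,1)$. For $\alpha\le\alpha_p$ the latter is finite by Lemma \ref{point} and Proposition \ref{pot}. This proves \eqref{MT}.

We turn to \eqref{sharp}, assuming as we may that $I$ is centred at $0$.

\medskip

\noindent\emph{Step 1. The test functions.} Fix an even function $\varphi\in C_c^\infty(I)$ with $\varphi\ge0$ and $\varphi=1$ on some interval $[-r_0,r_0]$, $r_0>0$. For $\tau>0$ set
$$u_\tau(x):=\int_0^\tau\varphi(e^\sigma x)\,d\sigma.$$
Then $0\le u_\tau\in C_c^\infty(I)$ and $u_\tau(x)=\tau$ for $|x|\le r_0e^{-\tau}$. By Minkowski's inequality, $\|u_\tau\|_{L^p(\R)}\le p\|\varphi\|_{L^p(\R)}$.

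\medskip

\noindent\emph{Step 2. The norm of $Du_\tau$.} The function $\psi:=D\varphi$ is even, and by scaling
$$Du_\tau(x)=\int_0^\tau e^{\sigma/p}\psi(e^\sigma x)\,d\sigma.$$
Set $k(y):=\frac2\gamma e^{-y/p}\psi(e^{-y})$ and $\chi:=\chi_{[0,\tau]}$. Then $e^{-y/p}Du_\tau(e^{-y})=\frac\gamma2(k*\chi)(y)$. Since $2(\gamma/2)^p=\alpha_p^{p-1}$, the change of variable $|x|=e^{-y}$ gives
$$\|Du_\tau\|_{L^p(\R)}^p=\alpha_p^{p-1}\int_\R|k*\chi|^p\,dy.$$
The decay of $\psi$ (Lemma \ref{facts}) implies $|k(y)|\le Ce^{-|y|/p}$, and \eqref{inv} at $x=0$ says that
$$\int_\R k\,dy=\frac1\gamma\int_\R|x|^{-1/q}\psi(x)\,dx=\varphi(0)=1.$$
It follows that
$$\|k*\chi-\chi\|_{L^1(\R)}\le\int_\R|k(z)|\,\|\chi(\cdot-z)-\chi\|_{L^1(\R)}\,dz\le2\int_\R|z\,k(z)|\,dz<\infty.$$
Moreover $|k*\chi|$ and $\chi$ are both bounded by $\|k\|_{L^1(\R)}$, and $z\mapsto|z|^p$ is Lipschitz on bounded sets. Hence $\int_\R|k*\chi|^pdy\le\tau+C$ with $C$ independent of $\tau$. Together with Step 1 this yields a constant $M>0$, independent of $\tau$, such that
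$$\|u_\tau\|_{L^p(\R)}^p+\|Du_\tau\|_{L^p(\R)}^p\le\alpha_p^{p-1}(\tau+M).$$

\medskip

\noindent\emph{Step 3. Conclusion.} By Step 2 the function $\tilde u_\tau:=\alpha_p^{-1/q}(\tau+M)^{-1/p}u_\tau$ is admissible in \eqref{sharp}. For $|x|\le r_0e^{-\tau}$ it takes a constant value $\lambda_\tau$, and by Bernoulli's inequality
$$\alpha_p\lambda_\tau^q=\tau\Big(1+\frac M\tau\Big)^{1-q}\ge\tau-(q-1)M.$$
In particular $\lambda_\tau\to\infty$, and
$$\int_Ih(\tilde u_\tau)\big(e^{\alpha_p\tilde u_\tau^q}-1\big)dx\ge2r_0\,h(\lambda_\tau)\big(e^{-(q-1)M}-e^{-\tau}\big)\to\infty\quad\text{as }\tau\to\infty.$$
This proves \eqref{sharp}. Finally, for $\alpha>\alpha_p$ choose $h(t)=e^{(\alpha-\alpha_p)t^q}$. Then $h(t)(e^{\alpha_pt^q}-1)\le e^{\alpha t^q}-1$, so the supremum in \eqref{MT} is infinite.
\end{proof}

\appendix

\section{Some useful results}

The formulas \eqref{sing} and \eqref{inv} are classical, see for instance \cite[Section 3]{DNPV} and \cite[Section 5.9]{LL}. We include their proofs in order to check the constant.

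\begin{lemma}\label{facts}
Let $\varphi\in C_c^\infty(\R)$. Then \eqref{sing} and \eqref{inv} hold at every point, with absolutely convergent integrals, and $|D\varphi(x)|\le C_\varphi(1+|x|)^{-1-1/p}$.
\end{lemma}

\begin{proof}
Write $\varphi(x)=\int_\R e^{ix\xi}\Phi(\xi)\,d\xi$ with $\Phi$ a Schwartz function. Since $0<1/p<1$, the following integral converges absolutely, and by symmetry and scaling
$$\int_\R\frac{1-e^{iz\xi}}{|z|^{1+1/p}}\,dz=\frac{|\xi|^{1/p}}{c_p},\qquad\frac1{c_p}:=\int_\R\frac{1-\cos z}{|z|^{1+1/p}}\,dz>0.$$
Multiplying by $e^{ix\xi}\Phi(\xi)$ and integrating in $\xi$ gives \eqref{sing}. This formula shows that $D\varphi$ is bounded and, as $\varphi$ has compact support, that it decays as stated.

For $\delta>0$ let $F_\delta(x):=|x|^{-1/q}e^{-\delta|x|}$. Euler's integral gives
$$\mu_\delta(\xi):=\int_\R F_\delta(x)e^{-ix\xi}dx=2\Gamma(1/p)\operatorname{Re}\,(\delta+i\xi)^{-1/p}.$$
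Thus $|\xi|^{1/p}\mu_\delta(\xi)$ is bounded by $2\Gamma(1/p)$, and for $\xi\ne0$ it tends to $\gamma$ as $\delta\to0$. We apply dominated convergence to both sides of
$$(F_\delta*D\varphi)(x)=\int_\R e^{ix\xi}\,|\xi|^{1/p}\mu_\delta(\xi)\,\Phi(\xi)\,d\xi$$
and obtain $|\cdot|^{-1/q}*D\varphi=\gamma\varphi$. This is \eqref{inv}, because $2^{-1/q}\gamma=\alpha_p^{1/q}$.
\end{proof}

\end{document}
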